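\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\renewcommand{\labelenumi}{{\textrm{(\roman{enumi})}}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Halt}{{\rm HALT}}
\DeclareMathOperator{\End}{{\sf End}}
\DeclareMathOperator{\im}{{\sf im}}
\DeclareMathOperator{\cl}{{\sf clip}}

\begin{document}

\title[Matrix inequalities with square roots]{On the undecidability
of matrix inequalities and identities with square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of deciding whether an inequality in the
L\"owner order holds for self-adjoint matrices of every size.
For polynomial and rational expressions this problem is decidable.
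We show that square roots make it undecidable: there are fixed
non-commutative polynomials $q,r$ in two variables such that the
polynomials $p$ satisfying $p\leq\sqrt{q+\sqrt r}$ for all pairs of
symmetric contractions form a $\Pi^0_1$-complete set.
Hence there is no computable bound on the size of counterexamples
and no complete system of certificates.

The equational theory of matrix $*$-rings with the absolute value of
self-adjoint elements is shown $\Pi^0_1$-complete, too.
Undecidability extends to the logarithm and to fractional powers.
For an algebraic operator monotone function, the problem is decidable
if and only if the function is rational.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{operator inequality} is a statement $t_1\leq t_2$, where
$t_1,t_2$ are expressions in non-commuting self-adjoint variables and
$\leq$ is the L\"owner order. It is \emph{valid} if it holds for
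matrices of all sizes. The expressions met in practice are formed from
sums, products, and functions of self-adjoint matrices, first of all
the square root. Examples are the L\"owner--Heinz inequality
\cite{bh}, Furuta's inequality \cite{fu}, and the inequalities between
operator means \cite{ka}. The \emph{validity problem} for a given supply
of functions asks for an algorithm which recognizes the valid
inequalities. For a fixed size of matrices and semialgebraic
functions, Tarski's procedure \cite{ta} is such an algorithm. The
difficulty is that the size is unbounded.

For polynomials, the problem is settled by the sum of squares theorem of
Helton \cite{he} and McCullough \cite{mc}. This was extended to domains
given by linear matrix inequalities in \cite{hkm} and to rational
functions by Vol\v{c}i\v{c} \cite{vo}. Herrmann \cite{herr} proved that
identities remain decidable if the Moore--Penrose inverse is admitted,
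and determined their complexity. In these settings, a false statement
has a counterexample of size bounded in terms of the statement.
On the negative side, Mehta, Slofstra, and Zhao \cite{msz} proved that
positivity is undecidable in the tensor product of two free algebras,
and so is positivity of traces. For recent results on
related dimension-free problems see \cite{ds,gw}. None of these results
covers the square root or any other non-rational function in the
L\"owner order, and we know of no earlier answer for such functions.

The purpose of this paper is to give the answer. In Section~\ref{root}
we construct polynomials $q,r$ such that no algorithm decides, for a
given polynomial $p$, whether
\[ p(x,y)\;\leq\;\sqrt{q(x,y)+\sqrt{r(x,y)}} \]
holds for all symmetric matrices $-1\leq x,y\leq 1$. Two variables are
needed, since the spectral theorem reduces one variable to the scalar
case. In Section~\ref{abs} we obtain an undecidable equational theory
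for matrix $*$-rings with the absolute value. In Section~\ref{mono} we
treat the logarithm and fractional powers, and show that among the
algebraic operator monotone functions only the rational ones have a
decidable validity problem.

The method is that of \cite{herr}, which goes back to Freese \cite{fr}:
rather than assuming relations, one forces them by terms. In
\cite[Section~8.2]{herr} this is done by passing to the common kernel of
the relators, which is given by a term. Such a kernel need not be invariant
under the generators. Our starting point (Section~\ref{force}) is that,
for $b,Q\geq0$, the kernel of
\[ \sqrt{b^2+Q}-b \]
is the largest $b$-invariant subspace of $\ker Q$, and that this
comes with a linear estimate. Two such terms, one inside the other, force
relations on a quadrant of vectors. There is room in a quadrant for a
two-counter machine (Section~\ref{mach}). To keep errors from
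accumulating, each step of the machine is damped by a small factor.
The idea that geometric damping turns a computation into a single
positivity statement is taken from \cite{msz}. For the absolute value,
we also need retractive terms for a frame, in the sense of
\cite[Sections~2.3 and~5.4]{herr}.

For the functional calculus, operator monotonicity of the square root,
and L\"owner's theorem we refer to \cite{bh}.

\section{Preliminaries}

\subsection{Terms and inequalities}
Operators are bounded and act on real or complex Hilbert spaces.
A \emph{contraction} is an operator of norm at most $1$, and
$|z|=\sqrt{z^*z}$. \emph{Polynomials} have rational coefficients and are
in non-commuting variables and their adjoints. The variables $x,y$ are
self-adjoint. A polynomial $p$ is \emph{symmetric} if $p=p^*$.
A \emph{test pair} is a pair $(x,y)$ of self-adjoint contractions on the
same space.

\emph{Terms} in $x,y$ are built from polynomials by sums, products,
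adjoints, and application of continuous real functions. A term is
\emph{admissible} if for each of its subterms $\varphi(t)$ there is a
compact interval in the domain of $\varphi$ such that, for every test
pair, $t(x,y)$ is self-adjoint with spectrum in this interval.
An inequality between admissible terms with self-adjoint values is
\emph{valid} if it holds for all test pairs of real symmetric matrices.
The following is proved by the usual compression argument, cf.\
\cite{choi}.

\begin{fact}\label{fd}
A valid inequality holds for all test pairs on all Hilbert spaces.
\end{fact}
\begin{proof}
A complex space may be considered a real one, without affecting
adjoints, order, or functional calculus. So let $H$ be real. As $P$ runs
through the net of projections of finite rank, the test pairs
$(PxP,PyP)$ converge strongly to $(x,y)$. Sums, products, and continuous
functions of self-adjoint operators are strongly continuous on bounded
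sets, and adjoints can be moved to the variables. Thus
$t(PxP,PyP)\to t(x,y)$ strongly for every admissible $t$. Finally,
$(PxP,PyP)$ is a direct sum of a pair of matrices and copies of the
$1\times 1$ pair $(0,0)$.
\end{proof}

\subsection{Dimension bounds}
If the functions involved are semialgebraic over $\mathbb{Q}$, then
failure of an inequality for $d\times d$ matrices is expressed by a
sentence about the field $\mathbb{R}$. By \cite{ta} one has the
following.

\begin{fact}\label{re}
For such functions, failure in size $d$ is decidable, uniformly in $d$.
In particular, the set of invalid inequalities is recursively
enumerable.
\end{fact}

The next fact is known, cf.\ \cite{vo}. We prove it by the argument of
\cite[Section~9]{herr}.

\begin{fact}\label{rat}
Validity is decidable for admissible terms which involve only rational
functions with real algebraic coefficients.
\end{fact}
\begin{proof}
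Rewrite the terms by means of $x,y$, constants, sums, products, and
inverses of subterms which are invertible for every test pair.
Given a test pair and a vector $w$, define finite sets of vectors by
$V(x,w)=\{w,xw\}$, $V(y,w)=\{w,yw\}$, $V(c,w)=\{w\}$ for constants $c$,
and
\begin{gather*}
V(t_1+t_2,w)=V(t_1,w)\cup V(t_2,w),\qquad V(t^{-1},w)=V(t,t^{-1}w),\\
V(t_1t_2,w)=V(t_2,w)\cup V(t_1,t_2w).
\end{gather*}
By induction, $w$ and $tw$ are in the span of $V(t,w)$, and $tw$ does not
change if $x,y$ are compressed to a subspace containing $V(t,w)$.
Thus, if $t\geq 0$ fails, it does so in size at most twice the length of
$t$. Now apply Fact~\ref{re}.
\end{proof}

\subsection{Two generators}
Passing to block matrices in order to save generators is a standard
device, cf.\ \cite{oz}.

\begin{fact}\label{two}
For each $g$ there are polynomials $\pi_1,\ldots,\pi_g$ in $x,y$ with the
following property. For any contractions $G_1,\ldots,G_g$ on $H$ there is
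a test pair on $H^{2g+1}$ such that $\pi_k(x,y)=G_k\oplus 0$ for all $k$.
\end{fact}
\begin{proof}
Put $N=2g+1$ and number the summands by $0,\ldots,2g$. Let $x$ act as
$l/N$ on summand $l$. The projections $E_l$ onto the summands are
polynomials in $x$. Let $Ny$ have the entry $1$ in positions $(0,l)$ and
$(l,0)$ for $l\geq1$, the entries $G_k$ and $G_k^*$ in positions
$(2k-1,2k)$ and $(2k,2k-1)$, and $0$ elsewhere. Take
$\pi_k=N^3E_0\,y\,E_{2k-1}\,y\,E_{2k}\,y\,E_0$.
\end{proof}

\subsection{Counter machines}
A \emph{two-counter machine} has states $0,1,\ldots,m$ and
configurations $(\ell;i,j)$, where $\ell$ is a state and $i,j\geq 0$.
It halts in state $0$. Each state $\ell\neq0$ carries an instruction
concerning one of the counters. This is either an \emph{increment}
(add $1$ and go to $\ell'$) or a \emph{test} (if the counter is positive,
subtract $1$ and go to $\ell'$, otherwise go to $\ell''$).

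\begin{fact}[Minsky {\cite[Chapter 14]{mi}}]\label{minsky}
There is a two-counter machine such that the set $\Halt$ of all $n$, for
which the run from $(1;n,0)$ halts, is $\Sigma^0_1$-complete.
\end{fact}
We fix such a machine for the rest of the paper.

\section{Forcing relations on invariant subspaces}\label{force}

\begin{lemma}\label{key}
Let $b\geq 0$ and $0\leq Q\leq 1$. Put $X=b(b+1)^{-1}$ and
$\Delta=\sqrt{b^2+Q}-b$. Then $0\leq\Delta\leq1$ and
\[ \Delta\;\geq\;\sum_{k\geq0}X^k(1-X)\,Q\,(1-X)X^k. \]
\end{lemma}
\begin{proof}
We have $b^2\leq b^2+Q\leq(b+1)^2$. As the square root is operator
monotone, $0\leq\Delta\leq 1$. From $(b+\Delta)^2=b^2+Q$ we get
$b\Delta+\Delta b=Q-\Delta^2$, whence
\[ (b+1)\Delta(b+1)-b\Delta b\;=\;Q+\Delta-\Delta^2\;\geq\;Q. \]
Multiplying on both sides by $(b+1)^{-1}=1-X$ gives
\[ \Delta\geq(1-X)Q(1-X)+X\Delta X. \]
Iterate, and use $X^k\Delta X^k\geq0$.
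\end{proof}
The passage from $b$ to $X$ is the one which links the Lyapunov and
Stein equations in control theory. The lemma shows that $\Delta w=0$
implies $Q\,(1-X)X^kw=0$ for all $k$. Conversely, $\Delta$ vanishes on
any $b$-invariant subspace of $\ker Q$. This is the statement on kernels
made in the Introduction.

\section{Relating machines to operators}\label{mach}

\subsection{The presentation}
We use generators $A,B,S_1,\ldots,S_m$ and put $S_0=1$. For rational
$\vep>0$, let $R_\vep$ consist of the relators
\[ A^*A-1,\quad B^*B-1,\quad BA-AB,\quad B^*A-AB^*,\quad A^*B-BA^* \]
and of one relator for each state $\ell\neq0$, namely
\[ \begin{array}{ll}
S_\ell-\vep S_{\ell'}T & \mbox{for an increment,}\\[2pt]
S_\ell-\vep\bigl(S_{\ell'}T^*+S_{\ell''}(1-TT^*)\bigr) & \mbox{for a test.}
\end{array} \]
Here $T=A$ if the instruction concerns the first counter and $T=B$
otherwise.

\subsection{A model}
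\begin{lemma}\label{model}
Let $\vep\leq\frac14$. There are contractions $A,B,S_1,\ldots,S_m$ on a
real Hilbert space, and a vector $u$, such that all members of $R_\vep$
vanish, $A^*u=B^*u=0$, and $S_1A^nu\neq0$ for all $n\in\Halt$.
\end{lemma}
\begin{proof}
Take an orthonormal basis $e_{ij}$, $i,j\geq0$, and put
$Ae_{ij}=e_{i+1,j}$, $Be_{ij}=e_{i,j+1}$, $u=e_{00}$. The first five
relators vanish. The others ask for a fixed point of a map which sends
the set of $m$-tuples of contractions into itself and has Lipschitz
constant at most $2\vep<1$. Such a fixed point exists.
If $(\ell;i,j)$ is followed by $(\ell_+;i_+,j_+)$, then
$S_\ell e_{ij}=\vep S_{\ell_+}e_{i_+j_+}$. Thus, if the run from
$(1;n,0)$ ends in $(0;i,j)$ after $\nu$ steps, then
$S_1A^nu=\vep^\nu e_{ij}$.
\end{proof}

\subsection{Approximate relations}
Given rationals $\alpha,\beta>0$ we write
\[ \hat A=\alpha+\beta(A+A^*),\qquad \hat B=\alpha+\beta(B+B^*). \]

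\begin{proposition}\label{est}
For any rationals $L\geq1$ and $\alpha,\beta>0$ there are rationals
$0<\vep\leq\frac14$ and $K\geq L$ such that the following holds.
Let $A,B,S_1,\ldots,S_m$ have norm at most $L$, let $X,Y$ be
contractions, $u$ a vector, and $\delta\geq0$. Assume, for all
$i,j\geq0$,
\begin{enumerate}
\item $\|\rho X^iY^ju\|\leq\delta$ for all $\rho\in R_\vep$;
\item $\|(\hat A-X)X^iY^ju\|\leq\delta$ and
$\|(\hat B-Y)Y^ju\|\leq\delta$;
\item $\|A^*u\|\leq\delta$ and $\|B^*u\|\leq\delta$.
\end{enumerate}
Then $\|S_1A^nu\|\leq K^{n+1}\delta$ for all $n\notin\Halt$.
\end{proposition}

\begin{proof}
Put $\gamma=1+(1+\alpha)/\beta$, $C=4L+3\gamma$, $\vep=1/(2C)$, and
$K=9L^2C$. Define polynomials in one variable by $P_{-1}=0$, $P_0=1$,
and
\[ P_{k+1}(\xi)=\beta^{-1}(\xi-\alpha)P_k(\xi)-P_{k-1}(\xi). \]
The absolute values of the coefficients of $P_k$ add up to at most
$\gamma^k$. Put $z_{ij}=P_i(X)P_j(Y)u$; this is $0$ if an index is $-1$.
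Then $\|z_{ij}\|\leq\gamma^{i+j}\|u\|$. Write $\eta_N=\gamma^{N+1}\delta$.
By (i), (ii), and $\beta^{-1}\leq\gamma$ we have
\begin{align}
\|\rho z_{ij}\|&\leq\eta_{i+j}\qquad(\rho\in R_\vep),\label{e1}\\
\|(A+A^*)z_{ij}-z_{i+1,j}-z_{i-1,j}\|&\leq\eta_{i+j},\label{e2}\\
\|(B+B^*)z_{0j}-z_{0,j+1}-z_{0,j-1}\|&\leq\eta_{j}.\label{e3}
\end{align}

First we show that $A$ and $B$ act on the $z_{ij}$ nearly as shifts.
Let $E_N$ be the maximum, over $i,j\geq0$ with $i+j\leq N$, of the norms
of
\[ Az_{ij}-z_{i+1,j},\quad A^*z_{ij}-z_{i-1,j},\quad
Bz_{ij}-z_{i,j+1},\quad B^*z_{ij}-z_{i,j-1}. \]
By (iii), \eqref{e2}, and \eqref{e3}, $E_0\leq2\eta_0$. Now let
$i+j=N+1$. For $i\geq1$,
\begin{equation}\label{e4}
A^*z_{ij}-z_{i-1,j}=A^*(z_{ij}-Az_{i-1,j})+(A^*A-1)z_{i-1,j},
\end{equation}
while for $i=0$,
\[ A^*z_{0j}=A^*(z_{0j}-Bz_{0,j-1})+(A^*B-BA^*)z_{0,j-1}+BA^*z_{0,j-1}. \]
In both cases the norm is at most $2LE_N+\eta_N$. With \eqref{e2} it
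follows that
\begin{equation}\label{e5}
\|Az_{ij}-z_{i+1,j}\|\leq 2LE_N+2\eta_{N+1}.
\end{equation}
For $i=0$, the analogue of \eqref{e4} and \eqref{e3} give the same two
bounds for $B^*$ and $B$. For $i\geq1$, let $(T,j')$ be $(B,j+1)$ or
$(B^*,j-1)$. Then
\begin{align*}
Tz_{ij}-z_{ij'}={}&T(z_{ij}-Az_{i-1,j})+(TA-AT)z_{i-1,j}\\
&+A(Tz_{i-1,j}-z_{i-1,j'})+(Az_{i-1,j'}-z_{ij'}).
\end{align*}
The first three summands contribute at most $2LE_N+\eta_N$. As
$i-1+j'\leq N+1$, the last one obeys the bound in \eqref{e5}. Altogether
$E_{N+1}\leq4LE_N+3\eta_{N+1}$, and by induction
\[ E_N\leq C^{N+1}\delta. \]

Next, let $(\ell;i,j)$ be followed by $(\ell_+;i_+,j_+)$. Put $N=i+j$,
$z=z_{ij}$, $z_+=z_{i_+j_+}$, and let $T$ belong to the instruction.
For an increment, $\|Tz-z_+\|\leq E_N$. For a test of a counter with
value $0$, we have $z_+=z$ and $\|T^*z\|\leq E_N$. For a test of a
positive counter, $\|T^*z-z_+\|\leq E_N$ and
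\[ \|(1-TT^*)z\|\leq\|z-Tz_+\|+L\|z_+-T^*z\|\leq(1+L)E_N. \]
In each case, \eqref{e1} for the relator of $\ell$ yields
\[ \|S_\ell z-\vep S_{\ell_+}z_+\|\leq\eta_N+3L^2E_N
\leq4L^2C^{N+1}\delta. \]

Finally, let $n\notin\Halt$ and let $(\ell_\nu;i_\nu,j_\nu)$,
$\nu\geq0$, be the infinite run from $(1;n,0)$. Put
$s_\nu=\|S_{\ell_\nu}z_{i_\nu j_\nu}\|$. Since $i_\nu+j_\nu\leq n+\nu$,
\[ s_\nu\leq\vep s_{\nu+1}+4L^2C^{n+\nu+1}\delta
\qquad\mbox{and}\qquad s_\nu\leq L\gamma^{n+\nu}\|u\|. \]
As $\vep C=\frac12$, we have $\vep^\nu s_\nu\to0$, and so
$\|S_1z_{n0}\|=s_0\leq8L^2C^{n+1}\delta$. Moreover,
\[ A^nu-z_{n0}=\sum_{i<n}A^{n-1-i}(Az_{i0}-z_{i+1,0}) \]
has norm at most $nC^n\delta$. Thus
$\|S_1A^nu\|\leq(8L^2C+nL)C^n\delta\leq K^{n+1}\delta$.
\end{proof}

\section{Complexity of inequalities with square roots}\label{root}

\begin{theorem}\label{main}
There are symmetric polynomials $q,r$ in $x,y$ such that the term
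$\sqrt{q+\sqrt r}$ is admissible and the set of symmetric polynomials
$p$, for which
\[ p\leq\sqrt{q+\sqrt r} \]
is valid, is $\Pi^0_1$-complete. In particular, it is undecidable.
\end{theorem}
By Fact~\ref{fd}, the set is the same for real matrices, complex
matrices, and operators on Hilbert spaces.

\subsection{Outline}\label{out}
Membership in $\Pi^0_1$ is Fact~\ref{re}. For hardness, we compute from
$n$ a polynomial $p_n$ such that the inequality is valid for $p=p_n$ if
and only if $n\notin\Halt$. The two roots supply hypotheses (i) and (ii)
of Proposition~\ref{est}, by means of Lemma~\ref{key}. Hypothesis (iii)
and the conclusion are built into $p_n$.

We add two generators $c_1,c_2$ to $A,B,S_1,\ldots,S_m$. From now on,
these $m+4$ letters stand for the polynomials $\pi_k(x,y)$ of
Fact~\ref{two}. We fix a rational $L\geq1$ bounding their norms for all
test pairs. By Facts~\ref{two} and \ref{fd}, an inequality in these
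letters is invalid as soon as it fails for some tuple of contractions on
some Hilbert space. Indeed, it then fails for the direct sum of this
tuple and the zero tuple.

\subsection{The polynomials}\label{poly}
Let $\alpha=\frac14$, $\beta=\frac18$, and take $\vep,K$ from
Proposition~\ref{est}. Put $b_k=c_k^*c_k$ for $k=1,2$, and
\[ \lambda_1=\hat A(b_1+1)-b_1,\qquad \lambda_2=\hat B(b_2+1)-b_2. \]
Choose a rational $0<\theta\leq1$ so small that
$\theta\lambda_2^*\lambda_2$ and
\[ Q_1=\theta\sum_{\rho\in R_\vep\cup\{\lambda_1\}}
(b_1+1)\rho^*\rho\,(b_1+1) \]
are $\leq1$ for all test pairs. Define
\[ \Delta_1=\sqrt{b_1^2+Q_1}-b_1,\quad
Q_2=\tfrac12(\Delta_1+\theta\lambda_2^*\lambda_2),\quad
\Delta_2=\sqrt{b_2^2+Q_2}-b_2. \]
By Lemma~\ref{key}, $0\leq Q_2\leq1$. With
\[ r=\tfrac14(b_1^2+Q_1),\qquad
q=b_2^2+\tfrac12(\theta\lambda_2^*\lambda_2-b_1) \]
we have $q+\sqrt r=b_2^2+Q_2$. Thus $\sqrt{q+\sqrt r}$ is admissible and
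equals $b_2+\Delta_2$. Finally, put
$\kappa_n=\theta/(96L^2K^{2n+2})$ and
\[ p_n=b_2+(1-\hat B)\bigl(\kappa_n(S_1A^n)^*S_1A^n-AA^*-BB^*\bigr)
(1-\hat B). \]
Writing $\tilde u=(1-\hat B)v$, the inequality
$p_n\leq\sqrt{q+\sqrt r}$ says that, for all vectors $v$,
\begin{equation}\label{goal}
\kappa_n\|S_1A^n\tilde u\|^2\leq
\langle\Delta_2v,v\rangle+\|A^*\tilde u\|^2+\|B^*\tilde u\|^2.
\end{equation}

\subsection{Validity for $n\notin\Halt$}
Consider a test pair and a vector $v$. Put
\[ X=b_1(b_1+1)^{-1},\quad Y=b_2(b_2+1)^{-1},\quad u=(1-Y)v. \]
Then
\begin{equation}\label{link}
\hat A-X=\lambda_1(1-X),\qquad \hat B-Y=\lambda_2(1-Y).
\end{equation}
Applying Lemma~\ref{key} to $\Delta_2$ and then to $\Delta_1$, we obtain
\begin{align*}
\langle\Delta_2v,v\rangle&\geq\sum_j\langle Q_2Y^ju,Y^ju\rangle\\
&\geq\frac\theta2\Bigl(\sum_{\rho\in R_\vep\cup\{\lambda_1\}}\sum_{i,j}
\|\rho X^iY^ju\|^2+\sum_j\|\lambda_2Y^ju\|^2\Bigr).
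\end{align*}
Thus each of the norms on the right is at most
$\delta_0=(2\langle\Delta_2v,v\rangle/\theta)^{1/2}$. By \eqref{link},
the norms in (ii) of Proposition~\ref{est} are at most $2\delta_0$.
Also, $u-\tilde u=(\hat B-Y)v=\lambda_2u$ has norm at most $\delta_0$.
Hence (i), (ii), and (iii) hold with
\[ \delta=2L\delta_0+\|A^*\tilde u\|+\|B^*\tilde u\|. \]
It follows that
$\|S_1A^n\tilde u\|\leq K^{n+1}\delta+L^{n+1}\delta_0\leq2K^{n+1}\delta$.
Since $\delta^2$ is at most $24L^2/\theta$ times the right hand side of
\eqref{goal}, this proves \eqref{goal}.

\subsection{Failure for $n\in\Halt$ and proof of Theorem~\ref{main}}
\label{fail}
Take $A$, $B$, $S_\ell$, and $u$ from Lemma~\ref{model}. Then
$0\leq\hat A,\hat B\leq\frac12$, so that
\[ c_1=\sqrt{\hat A(1-\hat A)^{-1}},\qquad
c_2=\sqrt{\hat B(1-\hat B)^{-1}} \]
are contractions with $\lambda_1=\lambda_2=0$. Consequently $Q_1$,
$\Delta_1$, $Q_2$, and $\Delta_2$ vanish. For $v=(1-\hat B)^{-1}u$ the
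right hand side of \eqref{goal} is $0$, while the left hand side is
positive. As noted in Subsection~\ref{out}, the inequality is then
invalid. In view of Fact~\ref{minsky}, the theorem is proved. \qed

\subsection{Dimension bounds and certificates}
\begin{corollary}
For the inequalities of Theorem~\ref{main}, no computable function of $p$
bounds the size of a smallest counterexample. There is no sound and
complete system of finite certificates of validity which can be checked
by an algorithm.
\end{corollary}
\begin{proof}
Together with Fact~\ref{re}, either would yield a decision procedure.
\end{proof}
The theorem concerns exact inequalities. If a positive margin is
promised, one may approximate the roots by polynomials and use
Fact~\ref{rat}. We do not know whether inequalities with a single square
root are decidable.

\section{Preliminaries: Part II}

\subsection{Summation terms}
We isolate what is needed to replace the square root by other functions.
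Let $L$ be as in Subsection~\ref{out}. A \emph{summation term} is a term
$\Gamma(c,Q)$, together with a polynomial $\lambda(c,A)$ and rationals
$\alpha,\beta>0$ and $0<\kappa\leq1$, subject to the following. With each
operator $c$ of norm at most $L$ one can associate a self-adjoint
contraction $X$ such that
\begin{itemize}
\item[(S1)] $\Gamma(c,0)=0$, and
$\kappa\sum_{k\geq0}X^kQX^k\leq\Gamma(c,Q)\leq\kappa^{-1}$ whenever
$0\leq Q\leq\kappa$;
\item[(S2)] if $\|A\|\leq L$, then for all vectors $w$
\[ \sup_{k\geq0}\|(\hat A-X)X^kw\|\leq
2\sup_{k\geq0}\|\lambda(c,A)X^kw\|. \]
\end{itemize}
Moreover, we require that
\begin{itemize}
\item[(S3)] for each contraction $A$ there is a contraction $c$ with
$\lambda(c,A)=0$.
\end{itemize}
In the two examples below, the functions occurring in $\Gamma$ are
applied to operators with spectrum in a fixed compact interval, so that
the resulting terms are admissible.

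\begin{proposition}\label{gen}
Given a summation term $\Gamma$, there are a term $D$, built from
polynomials and two nested instances of $\Gamma$, and a computable
sequence of symmetric polynomials $p_n$ such that $p_n\leq D$ is valid
if and only if $n\notin\Halt$.
\end{proposition}
\begin{proof}
Take $\vep,K$ from Proposition~\ref{est}. Put
$\lambda_1=\lambda(c_1,A)$, $\lambda_2=\lambda(c_2,B)$, and
\[ Q_1=\theta\sum_{\rho\in R_\vep\cup\{\lambda_1\}}\rho^*\rho,\qquad
Q_2=\theta\bigl(\Gamma(c_1,Q_1)+\lambda_2^*\lambda_2\bigr), \]
where the rational $0<\theta\leq1$ is so small that
$Q_1,Q_2\leq\kappa$ for all test pairs. Define $D=\Gamma(c_2,Q_2)$ and
\[ p_n=\frac{\kappa^2\theta^2}{4K^{2n+2}}\,(S_1A^n)^*S_1A^n-AA^*-BB^*. \]
Given a test pair and a vector $u$, let $X,Y$ be associated with
$c_1,c_2$. By (S1), $(\kappa\theta)^{-2}\langle Du,u\rangle$ bounds all
$\|\rho X^iY^ju\|^2$, $\rho\in R_\vep\cup\{\lambda_1\}$, and all
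$\|\lambda_2Y^ju\|^2$. By (S2), the hypotheses of Proposition~\ref{est}
hold with
\[ \delta^2=4(\kappa\theta)^{-2}
\bigl(\langle Du,u\rangle+\|A^*u\|^2+\|B^*u\|^2\bigr). \]
This gives $p_n\leq D$ for $n\notin\Halt$. For $n\in\Halt$, take the
model of Lemma~\ref{model} and choose $c_1,c_2$ by (S3). Then $D=0$ and
$\langle p_nu,u\rangle>0$, so the inequality is invalid by
Subsection~\ref{out}.
\end{proof}

\subsection{Capturing sums by the modulus}
\begin{lemma}\label{mod}
With $b=c^*c$, the term $\Gamma(c,Q)=Q+|(1+Q)b|-b$ is a summation term.
\end{lemma}
\begin{proof}
Put $\alpha=\frac14$, $\beta=\frac18$, $\kappa=1/(3L^4)$,
$\lambda=\hat A(b+1)-b$, and $X=b(b+1)^{-1}$. Conditions (S2) and (S3)
follow as in \eqref{link} and Subsection~\ref{fail}. For
$0\leq Q\leq\kappa$ we have
\[ |(1+Q)b|=\sqrt{b^2+Q'},\quad\mbox{where}\quad
bQb\leq Q'=b(2Q+Q^2)b\leq1. \]
Since $b(1-X)=X$, Lemma~\ref{key} gives
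$\sum_{k\geq0}X^kQX^k\leq\Gamma(c,Q)\leq2$. Clearly $\Gamma(c,0)=0$.
\end{proof}

\subsection{Retractive terms for a frame}\label{frame}
Lemma~\ref{mod} uses the modulus of an operator which is not
self-adjoint. Given a frame of order two, that is, a system of
$2\times2$ matrix units, this modulus is a block of the absolute value of
a self-adjoint operator. We force such a frame by terms. No projections
are available as terms, so we use pairs of cut-off functions, as in the
lifting theory of $C^*$-algebras \cite{lo}.

Let $H$ have finite dimension. For self-adjoint $h$ put
\[ h_+=\tfrac12(h+|h|),\qquad \cl(h)=\tfrac12(|h+1|-|h-1|). \]
Thus $\cl$ retracts the self-adjoint operators onto the self-adjoint
contractions. For self-adjoint $s$ and arbitrary $w$, define
\begin{gather*}
e_1=\cl(2s)_+,\quad e_2=\cl(-2s)_+,\quad
d_1=(2s-1)_+,\quad d_2=(-2s-1)_+,\\
h=d_1wd_2+d_2w^*d_1,\quad N=e_1\cl(2h),\quad d=e_2(2|h|-1)_+,\\
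M(z)=e_2\,|Nz+z^*N^*|.
\end{gather*}
Put $H_k=\im d_k$ and $H_0=\im d$. Let $\mathcal{B}$ be the $*$-algebra
of operators commuting with the projections onto $H_0$ and $H_2$.

\begin{lemma}\label{retr}
The operator $d$ is self-adjoint and $H_0\subseteq H_2$. For
$z\in\mathcal{B}$ one has $M(z)\in\mathcal{B}$, and the restriction of
$M(z)$ to $H_0$ is the modulus of the restriction of $z$. If
$H=H'\oplus H'$ and
\[ s=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
w=\begin{pmatrix}0&1\\0&0\end{pmatrix}, \]
then $d$ is the projection onto the second summand.
\end{lemma}
\begin{proof}
The spaces $H_1,H_2$ are orthogonal, and $e_k$ is the identity on $H_k$
and zero on $H_{3-k}$. The operator $h$ maps $H_1$ into $H_2$ and $H_2$
into $H_1$, and vanishes on $(H_1\oplus H_2)^\perp$. So does every odd
function of $h$. An even function of $h$ which is $0$ at $0$ leaves
$H_1,H_2$ invariant and vanishes on $(H_1\oplus H_2)^\perp$.

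Hence $N$ is the block $H_2\to H_1$ of $\cl(2h)$, while $N^*N$ and $d$
are the $H_2$-blocks of $\cl(2h)^2$ and $(2|h|-1)_+$. As $\cl(2\xi)^2=1$
for real $\xi$ with $|\xi|\geq\frac12$, we get $N^*Nd=d=dN^*N$. Thus
$N^*N$ is in $\mathcal{B}$ and is the identity on $H_0$.

For $z\in\mathcal{B}$, the operator $Nz$ maps $H_2$ into $H_1$ and
vanishes on $H_2^\perp$. Therefore $|Nz+z^*N^*|=|Nz|+|z^*N^*|$, the
summands being supported on $H_2$ and $H_1$, respectively. It follows
that $M(z)=\sqrt{z^*N^*Nz}$, which proves the claims on $M$. In the
special case, $h=w+w^*$ and $|h|=1$, so $d=e_2$.
\end{proof}

\section{Complexity of the equational theory with absolute value}
\label{abs}
Let $\mathcal{A}$ be the class of the $*$-rings $\End(H)$, where $H$ is a
finite dimensional real or complex Hilbert space, with the additional
operation $z\mapsto|z+z^*|$. With the Moore--Penrose inverse in place of
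this operation, the equational theory is decidable
\cite[Section~8]{herr}.

\begin{theorem}\label{eq}
The equational theory of $\mathcal{A}$ is $\Pi^0_1$-complete, even for
identities in two variables ranging over self-adjoint elements.
\end{theorem}
\begin{proof}
Membership in $\Pi^0_1$ follows as in Fact~\ref{re}. Rational constants
may be used, since the new operation commutes with positive scalars and
denominators can be cleared.

Take $D$ and $p_n$ from Proposition~\ref{gen} and Lemma~\ref{mod}, and put
\[ t_n(x,y)=|D-p_n|-(D-p_n). \]
This term is built from polynomials and the modulus. By Fact~\ref{fd}, it
vanishes on all test pairs if $n\notin\Halt$. If $n\in\Halt$, then
$t_n(x^\circ,y^\circ)\neq0$ for some test pair of matrices.

With the terms of Subsection~\ref{frame} and new self-adjoint variables
$x',y'$, obtain $t_n'$ from $t_n$ as follows. Replace $x$ by
$\cl(dx'd)$, $y$ by $\cl(dy'd)$, and each modulus $|z|$ by $M(z)$.
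In $t_n'$, absolute values are taken of self-adjoint elements only.
Consider the identity
\begin{equation}\label{id}
d\,t_n'=0
\end{equation}
in the variables $s,w,x',y'$. For any assignment, $\cl(dx'd)$ and
$\cl(dy'd)$ are in $\mathcal{B}$ and restrict to a test pair on $H_0$.
By Lemma~\ref{retr} and induction on subterms, $t_n'$ is in $\mathcal{B}$
and restricts on $H_0$ to the value of $t_n$ at this pair. As $d$ is
supported on $H_0$, \eqref{id} holds in $\mathcal{A}$ for
$n\notin\Halt$. For $n\in\Halt$, it fails with $s,w$ as in
Lemma~\ref{retr}, $x'=0\oplus x^\circ$, and $y'=0\oplus y^\circ$.

These four values are contractions. Substitute for the four variables
the polynomials of Fact~\ref{two} with $g=4$, taking symmetric parts for
$s,x',y'$. This preserves validity of \eqref{id}, and it preserves the
failure just found.
\end{proof}
By the proof of Fact~\ref{fd}, an identity holds in $\mathcal{A}$ if and
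only if it holds in all unital $C^*$-algebras. So their equational theory
in this signature is undecidable as well.

\section{Operator monotone functions}\label{mono}
By L\"owner's theorem \cite[Chapter V]{bh}, an operator monotone function
$f$ on $(0,\infty)$ has the form
\[ f(s)=f(1)+\beta_0(s-1)+
\int_{[0,\infty)}\Bigl(\frac1{1+t}-\frac1{s+t}\Bigr)\,d\mu(t), \]
where $\beta_0\geq0$ and $\mu$ is a positive measure with
$\int(1+t)^{-2}d\mu(t)<\infty$. For the logarithm, $d\mu=dt$. For
$s^\omega$ with $0<\omega<1$, one has
$d\mu=\pi^{-1}\sin(\omega\pi)\,t^\omega dt$.

\begin{theorem}\label{f}
Suppose that $\mu$ dominates a positive multiple of Lebesgue measure on
some interval of positive length. Then there is an admissible term $D$,
built from polynomials and $f$, such that the set of symmetric
polynomials $p$ for which $p\leq D$ is valid is $\Pi^0_1$-hard. This
applies to the logarithm and to all powers $s^\omega$, $0<\omega<1$.
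\end{theorem}
\begin{proof}
By Proposition~\ref{gen}, it suffices to find a summation term. Let
$d\mu\geq\mu_0\,dt$ on $[t_0-\sigma,t_0+\sigma]\subseteq[0,\infty)$, with
$\mu_0>0$ and rational $t_0,\sigma>0$. For a large rational
$\tau>\max(1,\sigma)$ put
\begin{gather*}
a=\tau(1+c^*c),\qquad \xi=\tfrac2\sigma(a+t_0),\qquad
\alpha=\tfrac\sigma{3\tau},\qquad\beta=\tfrac\alpha{12},\\
\Gamma(c,Q)=Q+f(a+Q)-f(a),\qquad \lambda=\hat A^2+1-\hat A\xi.
\end{gather*}
As $\xi\geq2\tau/\sigma>2$, there is a positive invertible function $X$
of $a$ with $\|X\|<1$ and $X+X^{-1}=\xi$.

To verify (S1), let $0\leq Q\leq1$. For $t\geq0$, the operator
$J=(a+t)^{-1/2}Q(a+t)^{-1/2}$ satisfies $0\leq J\leq1$, whence
$1-(1+J)^{-1}\geq J/2$. Thus
\[ (a+t)^{-1}-(a+Q+t)^{-1}\geq\tfrac12(a+t)^{-1}Q(a+t)^{-1}. \]
For $t=t_0-\sigma\zeta$ with $|\zeta|\leq1$ we have
\[ (a+t)^{-1}=\tfrac2\sigma X(1-2\zeta X+X^2)^{-1}
=\tfrac2\sigma\sum_{k\geq0}U_k(\zeta)X^{k+1}, \]
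where the $U_k$ are the Chebyshev polynomials of the second kind. The
series converges in norm, uniformly in $\zeta$. The $U_k$ are orthogonal
for the weight $\sqrt{1-\zeta^2}\leq1$, with square norm $\pi/2$.
Inserting this weight into L\"owner's integral, we obtain
\[ f(a+Q)-f(a)\geq\frac{\pi\mu_0}\sigma\sum_{k\geq1}X^kQX^k. \]
Also, the spectra of $a$ and $a+Q$ lie in $[\tau,\tau(1+L^2)+1]$, so
$\Gamma$ is bounded. Thus (S1) holds for small $\kappa$.

For large $\tau$, $\|A\|\leq L$ implies $\|\hat A\|\leq\frac12$. Observe
that
\[ \lambda=\hat A(\hat A-X)-(\hat A-X)X^{-1}. \]
Hence the bounded sequence $w_k=(\hat A-X)X^kw$ satisfies
$w_k=\hat Aw_{k+1}-\lambda X^{k+1}w$. Taking suprema of norms gives (S2).

Finally, if $A$ is a contraction, then
$\frac56\alpha\leq\hat A\leq\frac76\alpha$, and so
$\frac97\tau\leq\frac\sigma2\hat A^{-1}\leq\frac95\tau$. For large
$\tau$, it follows that $a=\frac\sigma2(\hat A+\hat A^{-1})-t_0$ lies
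between $\tau$ and $2\tau$. Then $c=\sqrt{a/\tau-1}$ is a contraction
with $\xi=\hat A+\hat A^{-1}$, that is, $\lambda=0$. This is (S3).
\end{proof}

\begin{corollary}
Let $f$ be operator monotone on $(0,\infty)$ and algebraic over
$\mathbb{Q}(s)$. Validity of inequalities between admissible terms built
from polynomials and $f$ is decidable if and only if $f$ is a rational
function.
\end{corollary}
\begin{proof}
If $f$ is rational, then its coefficients may be taken real algebraic and
Fact~\ref{rat} applies. In any case, $f$ continues analytically from the
upper half plane across all but finitely many points of $(-\infty,0]$.
By Stieltjes inversion, $\mu$ has the continuous density
$\pi^{-1}\operatorname{Im}f(-t+i0)$ outside a finite set. If this density
is identically $0$, then $\mu$ has finite support and $f$ is rational.
Otherwise, Theorem~\ref{f} applies.
\end{proof}

\end{document}
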